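\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}
\newcommand{\maxR}{\mathrm{maxR}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathbb{H}}

\begin{document}
\title{\bf\Large Many colors without a monochromatic or a rainbow $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixed Ramsey number $\maxR(n;K_m,K_r)$ is the largest number of colors in an edge-coloring of $K_n$ with no monochromatic $K_m$ and no rainbow $K_r$. Axenovich and Iverson determined it asymptotically for every $r\neq4$. For $r=4$ they gave a lower bound of order $n\log n$.

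We prove that $\maxR(n;K_4,K_4)\ge n\,2^{\sqrt{\log_2 n}}$ for large $n$, so this function exceeds $n(\log n)^C$ for every constant $C$. More generally, we obtain $n\,2^{\Omega(\sqrt{m\log n})}$ colors whenever $4\le m\le\log_2 n$. Our colorings consist of two parts without rainbow triangles, one of which has its own palette. We also prove an upper bound for all colorings of this form, which shows that their largest number of colors is $n^{1+o(1)}$ exactly when $m=o(\log n)$. The order of magnitude for arbitrary colorings remains open.

\medskip
\textbf{Keywords:} anti-Ramsey problem, mixed Ramsey number, Gallai coloring, incidence graph, entropy.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A subgraph of an edge-colored complete graph is \textbf{monochromatic} if its edges all have one color, and \textbf{rainbow} if they have pairwise different colors. For graphs $G$ and $H$, the \textbf{mixed Ramsey number} $\maxR(n;G,H)$ is the largest number of colors in an edge-coloring of $K_n$ with no monochromatic $G$ and no rainbow $H$. We call a coloring \textbf{$m$-admissible} if it has no monochromatic $K_m$ and no rainbow $K_4$. This paper concerns the following problem of Axenovich--Iverson~\cite{AI08}.

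\begin{problem}\label{PROB:main}
Determine $\maxR(n;K_m,K_4)$, the largest number of colors in an $m$-admissible coloring of $K_n$.
\end{problem}

If monochromatic subgraphs are allowed, this is the anti-Ramsey problem of Erd\H{o}s--Simonovits--S\'os~\cite{ESS75}, and the answer for large $n$ is $\lfloor n^2/4\rfloor+1$. Axenovich--K\"undgen~\cite{AK01} studied colorings in which every $K_p$ receives between $q_1$ and $q_2$ colors. The case $(p,q_1,q_2)=(4,2,5)$ is Problem~\ref{PROB:main} with $m=4$.

Axenovich--Iverson~\cite{AI08} showed that mixed Ramsey numbers are governed by the \textbf{vertex arboricity} $a(H)$, the least number of induced forests that partition $V(H)$. If $G$ is not a star and $a(H)\ge3$, then
\begin{align*}
\maxR(n;G,H)=\left(1-\frac{1}{a(H)-1}+o(1)\right)\frac{n^2}{2}.
\end{align*}
This covers $H=K_r$ for $r\ge5$. The case where $H$ is a cycle is also understood, see Axenovich--Choi~\cite{AC10}. Hence $K_4$ is the only clique left, and the case $G=H=K_4$ is singled out in~\cite{AI08} as one of the most intriguing problems in the area. To our knowledge, the best bounds in the literature are
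\begin{align}\label{equ:known}
\Omega(n\log n)\le\maxR(n;K_m,K_4)\le\sqrt{2m}\,n^{3/2}.
\end{align}
The lower bound is from~\cite{AI08}, and the upper bound is due to Jungi\'c--Kaiser--Kr\'al'~\cite{JKK09}. The latter authors proposed to improve the lower bound by giving a color of its own to each incidence of a projective plane, and they carried this out for the planes of orders $2$ and $3$. More recently, Lo--Markstr\"om--Mubayi--Staden--Stein--Weber~\cite{LMMSSW25} proved that the answer drops to $2n-3$ if every color class is required to be a star.

Our first result (Theorem~\ref{THM:lower}) shows that, for every $m\ge4$, the lower bound in~\eqref{equ:known} is too small by more than any power of $\log n$. Our second result (Theorem~\ref{THM:upper}) limits how far constructions of the same shape can go. We do not improve the upper bound in~\eqref{equ:known} for arbitrary colorings, so Problem~\ref{PROB:main} is not fully resolved here.

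\medskip
\textbf{Notations.}
Logarithms are to base $2$, and $R(t)$ denotes the two-color Ramsey number of $K_t$. A coloring is \textbf{Gallai} if it has no rainbow triangle. In a \textbf{lexical} coloring the vertices are ordered and have distinct labels, and each edge is colored by the label of its earlier end. A lexical coloring is Gallai, and its color classes are stars. An edge is \textbf{private} if no other edge has its color. We write $\Ent$ for Shannon entropy.

\subsection{The lower bound}

The colorings we construct have the following form.

\begin{definition}
An edge-coloring of a complete graph is \textbf{split} if its vertex set has a partition $X\cup Y$ such that
\begin{itemize}
\item the colorings induced on $X$ and on $Y$ are Gallai, and
\item no color used inside $Y$ appears on an edge with an end in $X$.
\end{itemize}
Let $\spl(n,m)$ be the largest number of colors in a split $m$-admissible coloring of $K_n$.
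\end{definition}

\begin{theorem}\label{THM:lower}
Let $m\ge4$, and let $b$ be an integer with $5\le b<R(m-1)$. Then for every $n\ge b^{50}$,
\begin{align*}
\maxR(n;K_m,K_4)\ \ge\ \spl(n,m)\ \ge\ \frac{n}{b^3}\cdot 2^{\sqrt{\frac12\log b\,\log n}}.
\end{align*}
\end{theorem}

As proposed in~\cite{JKK09}, the private edges form a point--line incidence graph. Ours lies in dimension of order $\sqrt{\log_b n}$ and is a relative of the graphs of Wenger~\cite{Wen91}. A non-incident pair is colored according to the first coordinate in which the point misses the line. Coloring vectors by their first nonzero coordinate is a classical way to avoid rainbow linear dependencies (see e.g.\ Hales--Straus~\cite{HS82}). We combine it with products of two-color Ramsey colorings, as used for Gallai colorings by Fox--Grinshpun--Pach~\cite{FGP15}.

Theorem~\ref{THM:lower} is proved in Section~\ref{SEC:lower}.

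\subsection{An upper bound for split colorings}

\begin{theorem}\label{THM:upper}
There is an absolute constant $C$ such that, for all $m\ge3$ and $n\ge4$,
\begin{align*}
\spl(n,m)\le n\cdot2^{C(m\log^2n)^{1/3}}.
\end{align*}
\end{theorem}

Theorem~\ref{THM:upper} is proved in Section~\ref{SEC:upper}.

\subsection{Consequences}

Suitable choices of $b$ give the following explicit statements.

\begin{corollary}\label{CORO:main}
Let $n\ge5^{50}$.
\begin{enumerate}[label=(\roman*)]
\item We have $\maxR(n;K_4,K_4)\ge\spl(n,4)\ge\frac{n}{125}\cdot2^{1.07\sqrt{\log n}}$.
\item If $4\le m\le\log n$, then $\maxR(n;K_m,K_4)\ge\spl(n,m)\ge n\cdot2^{\sqrt{m\log n}/50}$.
\item Let $m=m(n)\ge4$ and $n\to\infty$. Then $\spl(n,m)=n^{1+o(1)}$ if and only if $m=o(\log n)$.
\end{enumerate}
\end{corollary}

Corollary~\ref{CORO:main} is proved in Section~\ref{SEC:coro}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
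\section{Proof of Theorem~\ref{THM:lower}}\label{SEC:lower}

We first realize a Ramsey coloring by directions in a finite plane.

\begin{fact}\label{FACT:directions}
Let $2\le b<R(m-1)$, and let $q\ge4b^3$ be a prime. There are a set $P\subset\F_q^2$ of $b$ points and a map $\kappa\colon\F_q^2\setminus\{0\}\to\{1,2\}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\kappa(\lambda v)=\kappa(v)$ for every $v\ne0$ and every nonzero $\lambda\in\F_q$, and
\item the coloring $pp'\mapsto\kappa(p-p')$ of the pairs of $P$ has no monochromatic $K_{m-1}$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Fact~\ref{FACT:directions}]
For $0\le i<b$ let $t_i=i+2bi^2$ and $p_i=(t_i,t_i^2)\in\F_q^2$, and let $P$ be the set of these points. The integer $t_i+t_j$ is smaller than $4b^3\le q$. Since $i+j<2b$, it determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. As $p_i-p_j=(t_i-t_j)(1,t_i+t_j)$, different pairs of $P$ have different directions.

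Fix a two-coloring of the pairs of $P$ with no monochromatic $K_{m-1}$. On the nonzero multiples of $p_i-p_j$, let $\kappa$ be the color of $p_ip_j$. On all other nonzero vectors, let $\kappa=1$.
\end{proof}

The following proposition contains the main construction.

\begin{proposition}\label{PROP:construction}
Let $m\ge4$, $2\le b<R(m-1)$ and $k\ge1$, and let $q\ge4b^3$ be a prime. There is a split $m$-admissible coloring with $|X|=b^kq^{2k}$ and $|Y|=q^{2k+1}$ that has at least $b^k|Y|$ private edges.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:construction}]
Take $P$ and $\kappa$ from Fact~\ref{FACT:directions}, and let $W=(\F_q^2)^k$. We regard $v\in W$ as having $k$ coordinates $v_1,\dots,v_k\in\F_q^2$. For $v\ne0$ define
\begin{align*}
\varphi(v)=\bigl(i,\kappa(v_i)\bigr),\quad\text{where $i$ is the least index with $v_i\neq0$.}
\end{align*}
Multiplying $v$ by a nonzero scalar does not change $\varphi(v)$. Let
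\begin{align*}
X=P^k\times W\quad\text{and}\quad Y=\F_q\times W.
\end{align*}
For $a=(x,z)\in X$ and $y=(s,w)\in Y$, put
\begin{align*}
D(a,y)=z-w-sx\in W.
\end{align*}
Define a coloring $\chi$ as follows.
\begin{itemize}
\item If $a\in X$, $y\in Y$ and $D(a,y)=0$, then $ay$ receives a color of its own.
\item If $a\in X$, $y\in Y$ and $D(a,y)\ne0$, then $\chi(ay)=\varphi(D(a,y))$.
\item If $a=(x,z)$ and $a'=(x',z')$ lie in $X$ and $x\ne x'$, then $\chi(aa')=\varphi(x-x')$.
\item The set $Y$ and each set $\{x\}\times W\subset X$ are colored lexically, each with colors used nowhere else.
\end{itemize}
For every $y\in Y$ and $x\in P^k$, exactly one $z$ satisfies $D((x,z),y)=0$. This gives $b^k|Y|$ private edges.

\begin{claim}\label{CLAIM:split}
The coloring $\chi$ is split and has no monochromatic $K_m$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:split}]
For the first assertion we only need to check that $X$ is Gallai. Take three vertices of $X$, with first components $x,x',x''$. If these are equal, the triangle is lexical. Otherwise let $i$ be the least index for which $x_i,x'_i,x''_i$ are not all equal. If exactly two of them are equal, then the two edges at the third vertex have the same color. If they are distinct, then all three edges have colors in $\{(i,1),(i,2)\}$. So the triangle is not rainbow.

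A monochromatic $K_m$ must have a color of the form $(i,\varepsilon)$, since all other color classes are stars. Hence it has at most one vertex in $Y$, and at least $m-1$ vertices $(x,z)$ in $X$. Their coordinates $x_i$ are distinct points of $P$, and $\kappa$ takes the value $\varepsilon$ on all their differences. This contradicts Fact~\ref{FACT:directions}~(ii).
\end{proof}

\begin{claim}\label{CLAIM:rainbow}
The coloring $\chi$ has no rainbow $K_4$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:rainbow}]
Since $X$ and $Y$ are Gallai, it suffices to consider distinct vertices $a=(x,z)$, $a'=(x',z')$ of $X$ and distinct vertices $y=(s,w)$, $y'=(s',w')$ of $Y$. Let $v=(s-s')(x-x')$. Then
\begin{align}\label{equ:five}
D(a,y)-D(a',y)-D(a,y')+D(a',y')+v=0.
\end{align}
Associate the five terms with the edges $ay$, $a'y$, $ay'$, $a'y'$ and $aa'$, in this order. If a term is nonzero, then its image under $\varphi$ is the color of its edge. For the last term this holds because $v\ne0$ forces $x\ne x'$ and $s\ne s'$, so that $\varphi(v)=\varphi(x-x')$.

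The five terms do not all vanish. Indeed, if $v=0$, then $s=s'$ or $x=x'$. In the first case $D(a,y)-D(a,y')=w'-w\ne0$, and in the second case $D(a,y)-D(a',y)=z-z'\ne0$.

Let $i$ be the least index at which some term is nonzero. By~\eqref{equ:five}, at least two terms are nonzero at $i$, and the edge of each such term has color $(i,1)$ or $(i,2)$. If there are at least three such terms, then two of their edges have the same color. If there are exactly two, then their $i$-th coordinates sum to zero, and their edges have the same color by Fact~\ref{FACT:directions}~(i).
\end{proof}

The proposition follows from Claims~\ref{CLAIM:split} and~\ref{CLAIM:rainbow}.
\end{proof}

It remains to choose the parameters and to pass to an arbitrary number of vertices.

\begin{proof}[Proof of Theorem~\ref{THM:lower}]
Let $\rho=\log b>2$ and $k=\bigl\lfloor\sqrt{(\log n)/(2\rho)}\bigr\rfloor-1$. Since $n\ge b^{50}$, we have $k\ge4$. By Bertrand's postulate there is a prime $q$ with $b^k\le q\le2b^k$, and $q\ge b^4\ge4b^3$. Let $\chi_0$ be the coloring from Proposition~\ref{PROP:construction}, and let $n_0$ be its number of vertices. Then $n_0\le2q^{2k+1}$, so $\chi_0$ uses at least $b^kn_0/2$ colors, and
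\begin{align*}
\log n_0\le1+(2k+1)(k\rho+1)\le2\rho(k+1)^2\le\log n.
\end{align*}

Partition $V(K_n)$ into blocks $V_1,V_2,\dots$, of which $\lfloor n/n_0\rfloor$ have size $n_0$ and the rest are singletons. Color the large blocks by copies of $\chi_0$ with disjoint palettes. Let $X$ be the union of their $X$-parts, and let $Y$ be the set of all other vertices. Give an edge between $V_i$ and $V_j$, where $i<j$, a new color $\beta_i$ if both its ends lie in $Y$, and a new color $\alpha_i$ otherwise.

The new color classes are bipartite, so there is no monochromatic $K_m$. Suppose a set $S$ meets at least two blocks, and let $V_i$ be the first of them. If $|S|=4$, then at least three edges of $S$ have colors in $\{\alpha_i,\beta_i\}$. If $|S|=3$ and $S$ lies in $X$ or in $Y$, then two edges of $S$ have color $\alpha_i$ or two have color $\beta_i$. Hence the coloring is split and $m$-admissible. Its number of colors is at least
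\begin{align*}
\frac{n}{2n_0}\cdot\frac{b^kn_0}{2}=\frac n4\cdot2^{k\rho}\ge\frac{n}{4b^2}\cdot2^{\sqrt{\frac12\rho\log n}}\ge\frac{n}{b^3}\cdot2^{\sqrt{\frac12\rho\log n}},
\end{align*}
as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:upper}}\label{SEC:upper}

We use two classical results. The first is that a Gallai coloring of $K_n$ has at most $n-1$ colors~\cite{ESS75}. The second is the following.

\begin{theorem}[Gallai~\cite{Gal67}, see also~\cite{GS04}]\label{THM:Gallai}
In a Gallai coloring of a complete graph on at least two vertices, the vertex set has a partition into at least two parts such that all edges between any two given parts have one color, and at most two colors appear between parts in total.
\end{theorem}

We call this a \textbf{Gallai partition}. The main tool of this section is the next lemma, which is proved in Section~\ref{SEC:entropy}. It is in the spirit of the additivity of graph entropy studied by K\"orner--Simonyi--Tuza~\cite{KST92}. For a partition $\mathcal P$, we write $\mathcal P(y)$ for the block containing $y$.

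\begin{lemma}\label{LEMMA:entropy}
Let $Z$ be a finite nonempty set, and let $(\mathcal P_r)_{r\in\mathcal C}$ be a finite family of partitions of $Z$. Suppose that every $U\subset Z$ with $|U|\ge2$ admits a nonconstant map $\psi\colon U\to\mathcal C$ such that, for all $r\in\mathcal C$ and $y,y'\in U$,
\begin{align}\label{equ:rule}
\mathcal P_r(y)=\mathcal P_r(y')\ \text{ and }\ \psi(y)\ne\psi(y')\quad\Longrightarrow\quad r\in\{\psi(y),\psi(y')\}.
\end{align}
Then
\begin{align*}
\frac1{|Z|}\sum_{y\in Z}\sum_{r\in\mathcal C}\log|\mathcal P_r(y)|\le4\log|Z|.
\end{align*}
\end{lemma}

For the rest of this section let $\ell=\lceil\log n\rceil+1$. The following lemma turns colors into private edges. Its first step is the isolation trick of Valiant--Vazirani~\cite{VV86}.

\begin{lemma}\label{LEMMA:clean}
Let $M\ge16$, and let $X\cup Y$ be a partition of the vertex set of an edge-colored $K_n$. Suppose that at least $2^{11}\ell^3M^2n$ colors appear only between $X$ and $Y$. Then there are nonempty sets $X'\subset X$ and $Y'\subset Y$ with $|Y'|\ge M|X'|$ such that, in the coloring induced on $X'\cup Y'$, every vertex of $Y'$ sends at least $M$ private edges to $X'$.
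\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:clean}]
Choose $i\in\{1,\dots,\ell\}$ uniformly at random, and form $X_1$ by keeping each vertex of $X$ independently with probability $2^{-i}$. Fix a set of $s\ge1$ vertices of $X$. For one value of $i$ we have $1/4<s2^{-i}\le1/2$. Given this value, $X_1$ meets the set in exactly one vertex with probability at least $s2^{-i}(1-s2^{-i})\ge1/8$. So the unconditional probability is at least $1/(8\ell)$. Form $Y_1\subset Y$ independently in the same way.

Consider a color that appears only between $X$ and $Y$. With probability at least $1/(8\ell)$, the set $X_1$ contains exactly one vertex incident to this color. Given such an $X_1$, with probability at least $1/(8\ell)$ the set $Y_1$ contains exactly one neighbor of that vertex in this color. Hence we may fix $X_1$ and $Y_1$ so that the coloring induced on $X_1\cup Y_1$ has at least $dn$ private edges between $X_1$ and $Y_1$, where $d=32\ell M^2$. Degrees below refer to the graph of these edges.

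The vertices of $Y_1$ with degree at least $d/2$ cover at least $dn/2$ edges. By dyadic pigeonholing, there are $\Delta>d/4$ and a set $Y_2\subset Y_1$ of vertices with degrees in $[\Delta,2\Delta)$ such that $\Delta|Y_2|\ge dn/(4\ell)$. Form $X'$ by keeping each vertex of $X_1$ independently with probability $p=2M/\Delta<1$. Let $Y'$ consist of the vertices of $Y_2$ with at least $M$ neighbors in $X'$.

By Chebyshev's inequality, a vertex of $Y_2$ lies outside $Y'$ with probability at most $2/M\le1/8$. By Markov's inequality, $|Y'|\ge|Y_2|/2$ with probability at least $3/4$, and $|X'|\le2pn$ with probability at least $1/2$. When both events occur, $Y'$ and $X'$ are nonempty and
\begin{align*}
M|X'|\le\frac{4M^2n}{\Delta}\le\frac{16\ell M^2}{d}\,|Y_2|=\frac{|Y_2|}2\le|Y'|.
\end{align*}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:upper}]
Let $\chi$ be a split $m$-admissible coloring of $K_n$ with parts $X$ and $Y$. Fewer than $n$ colors appear inside the parts. Write the number of remaining colors as $2^{11}\ell^3M^2n$. If $M<\ell^8$, then the theorem holds for a suitable $C$. So assume that $M\ge\ell^8$, and let $\delta=\log M$. It suffices to prove that
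\begin{align}\label{equ:goal}
\delta^3\le204\,m\log^2n.
\end{align}

Take $X'$ and $Y'$ from Lemma~\ref{LEMMA:clean}, and work from now on in the coloring induced on $X'\cup Y'$. For $y\in Y'$, let $N(y)$ be the set of vertices of $X'$ joined to $y$ by a private edge. Then $|N(y)|\ge M$, and in particular $\delta\le\log n$.

Build a rooted tree whose nodes are subsets of $X'$. The root is $X'$, and the children of a node with at least two vertices are the parts of a Gallai partition of it. Any two nodes are nested or disjoint. A vertex of $X'$ outside a node $A$ is joined to all of $A$ in a single color. Let $t=\lceil\delta/(4m)\rceil$.

\begin{claim}\label{CLAIM:chain}
For every $y\in Y'$ there are vertices $u,a_1,\dots,a_t\in N(y)$ and nodes $X'=A_0\supset A_1\supset\dots\supset A_t$ such that $u\in A_t$, $a_i\in A_{i-1}\setminus A_i$ for all $i$, and the colors $\chi(a_1u),\dots,\chi(a_tu)$ are distinct.
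\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:chain}]
Every $S\subset X'$ with $|S|\ge2$ contains a vertex joined in one color to at least $|S|/4$ vertices of $S$, namely any vertex in a smallest part of a Gallai partition of $S$. Start with $S_0=N(y)$. While $|S_j|\ge2$, choose such a vertex $v_j\in S_j$, and let $S_{j+1}$ be its neighborhood in $S_j$ in that color. The process ends with a singleton $S_h=\{u\}$, where $h\ge\delta/2$.

Any $m-1$ of the vertices $v_j$ that are joined to $u$ in the same color would form a monochromatic $K_m$ with $u$. So at least $\delta/(2m)$ colors appear between $u$ and $N(y)\setminus\{u\}$. Choose one vertex of $N(y)$ for each of these colors.

Let $X'=B_0\supset B_1\supset\dots$ be the nodes containing $u$. Each layer $B_{j-1}\setminus B_j$ is joined to $u$ in at most two colors, so the chosen vertices meet at least $t$ layers. Take one chosen vertex $a_i$ from each of $t$ such layers, in order, and set $A_i=B_j$ when $a_i\in B_{j-1}\setminus B_j$.
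\end{proof}

Fix such a choice for each $y$, and denote it by $u(y)$, $a_i(y)$ and $A_i(y)$. Let
\begin{align*}
T=\left\lceil\frac{2\log n}{\delta}\right\rceil\le\frac{3\log n}{\delta}\quad\text{and}\quad L=\left\lfloor\frac tT\right\rfloor.
\end{align*}
We will show that
\begin{align}\label{equ:L}
L\le\frac{16\log n}{\delta}.
\end{align}
This gives $\delta/(4m)\le t<(L+1)T\le51(\log n)^2/\delta^2$, and hence~\eqref{equ:goal}. We may assume that $L\ge1$.

We use the heavy path decomposition of the tree~\cite{ST83}. Fix a largest child of each non-singleton node. The \textbf{tip} of a node is the vertex reached from it by repeatedly passing to this child. On the way from a leaf to the root, the tip can change only when the size of the node at least doubles. Therefore
\begin{align}\label{equ:tips}
\text{the nodes containing a given vertex have at most $\ell$ different tips.}
\end{align}
For $0\le j\le T$, let $z_j(y)$ be the tip of $A_{jL}(y)$. Choose $y\in Y'$ uniformly at random, and regard the $a_i$ and $z_j$ as random variables. Since $\Ent(z_T)\le\log n$, there is an index $j\ge1$ with $\Ent(z_j)-\Ent(z_{j-1})\le\delta/2$. Fix this $j$, and let $I=\{(j-1)L+1,\dots,jL\}$.

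\begin{claim}\label{CLAIM:large}
For every $i\in I$ we have $\Ent(y\mid a_i,z_j)\ge\delta/4$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:large}]
Both $a_i$ and $z_j$ lie in $A_{(j-1)L}$. By~\eqref{equ:tips}, each of $\Ent(z_{j-1}\mid a_i)$ and $\Ent(z_{j-1}\mid z_j)$ is at most $\log\ell\le\delta/8$. Hence
\begin{align*}
\Ent(z_j\mid a_i)&\le\Ent(z_{j-1}\mid a_i)+\Ent(z_j\mid z_{j-1})\\
&=\Ent(z_{j-1}\mid a_i)+\Ent(z_{j-1}\mid z_j)+\Ent(z_j)-\Ent(z_{j-1})\le\frac{3\delta}4.
\end{align*}
Since $a_i$ and $z_j$ are functions of $y$, it follows that
\begin{align*}
\Ent(y\mid a_i,z_j)=\Ent(y)-\Ent(a_i)-\Ent(z_j\mid a_i)\ge\log|Y'|-\log|X'|-\frac{3\delta}4\ge\frac\delta4,
\end{align*}
as claimed.
\end{proof}

\begin{claim}\label{CLAIM:small}
We have $\sum_{i\in I}\Ent(y\mid a_i,z_j)\le4\log n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:small}]
Fix a value $z$ of $z_j$, and let $Z=\{y\in Y'\colon z_j(y)=z\}$. Call the vertices $a_i(y)$ with $i\in I$ the \textbf{pivots} of $y$. For $y\in Z$, the node $A_{jL}(y)$ contains $z$ and $u(y)$, but no pivot of $y$. By Claim~\ref{CLAIM:chain}, the pivots of $y$ are therefore joined to $z$ in distinct colors.

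Let $\mathcal C$ be the set of colors of $\chi$. For $r\in\mathcal C$, put two distinct vertices of $Z$ in the same block of $\mathcal P_r$ if they have a common pivot $a$ with $\chi(az)=r$. Each vertex of $Z$ has at most one such pivot, so this defines a partition.

We verify the hypothesis of Lemma~\ref{LEMMA:entropy}. Let $U\subset Z$ with $|U|\ge2$. The nodes $A_{jL}(y)$ with $y\in U$ all contain $z$, so they are nested. Choose $y_0\in U$ whose node is smallest, and let $u=u(y_0)$. Then $u\in A_{jL}(y)$ for every $y\in U$. Define $\psi(y)=\chi(uy)$. This map is nonconstant because $uy_0$ is private.

Suppose that distinct $y,y'\in U$ have a common pivot $a$ with $\chi(az)=r$. Since $A_{jL}(y)$ contains $u$ and $z$ but not $a$, we have $a\ne u$ and $\chi(au)=r$. Consider the clique on $\{u,a,y,y'\}$. The edges $ay$ and $ay'$ are private. The color of $yy'$ appears on none of the other five edges, because $\chi$ is split. As the clique is not rainbow, two of the colors $\psi(y)$, $\psi(y')$ and $r$ coincide. This proves~\eqref{equ:rule}.

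For $y\in Z$ and $i\in I$, the set $\{y'\in Z\colon a_i(y')=a_i(y)\}$ is contained in $\mathcal P_r(y)$, where $r=\chi(a_i(y)z)$. For fixed $y$, different $i\in I$ give different $r$. Hence Lemma~\ref{LEMMA:entropy} yields
\begin{align*}
\sum_{i\in I}\Ent(y\mid a_i,\,z_j=z)\le\frac1{|Z|}\sum_{y\in Z}\sum_{r\in\mathcal C}\log|\mathcal P_r(y)|\le4\log n.
\end{align*}
Averaging over $z$ proves the claim.
\end{proof}

Claims~\ref{CLAIM:large} and~\ref{CLAIM:small} give $L\delta/4\le4\log n$, which is~\eqref{equ:L}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollary~\ref{CORO:main}}\label{SEC:coro}

\begin{proof}[Proof of Corollary~\ref{CORO:main}]
Part (i) is Theorem~\ref{THM:lower} with $m=4$ and $b=5$, since $R(3)=6$ and $\sqrt{(\log5)/2}>1.07$.

For (ii), let $b=\max\{5,\lfloor2^{m/100}\rfloor\}$ and $\rho=\log b$. Erd\H{o}s~\cite{Erd47} proved that $R(t)>2^{t/2}$ for $t\ge3$, so $b<R(m-1)$. We also have $m/200\le\rho\le(\log n)/50$. Thus Theorem~\ref{THM:lower} applies, and it gives
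\begin{align*}
\log\frac{\spl(n,m)}{n}\ge\sqrt{\tfrac12\rho\log n}-3\rho\ge\frac25\sqrt{\tfrac12\rho\log n}\ge\frac{\sqrt{m\log n}}{50}.
\end{align*}

For (iii), note that $\spl(n,m)$ is nondecreasing in $m$. If $m=o(\log n)$, then (i) and Theorem~\ref{THM:upper} give $\spl(n,m)=n^{1+o(1)}$. Otherwise there is $\varepsilon\in(0,1)$ such that $m\ge\varepsilon\log n$ for infinitely many $n$. For all large such $n$, part (ii) with $\lceil\varepsilon\log n\rceil$ in place of $m$ gives $\spl(n,m)\ge n^{1+\sqrt\varepsilon/50}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{LEMMA:entropy}}\label{SEC:entropy}

We need one elementary estimate. Let $h$ denote the binary entropy function.

\begin{fact}\label{FACT:binary}
If a random variable $\xi$ with finitely many values takes the value $r$ with probability $p_r$, then $\sum_rh(p_r)\le4\Ent(\xi)$.
\end{fact}

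\begin{proof}[Proof of Fact~\ref{FACT:binary}]
For $0<p\le1/2$ we have $h(p)\le p\log(1/p)+p\log e\le3p\log(1/p)$. So the values with $p_r\le1/2$ contribute at most $3\Ent(\xi)$. At most one value $r$ remains. For it, $h(p_r)$ is the entropy of a function of $\xi$, and is therefore at most $\Ent(\xi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMMA:entropy}]
For a nonempty set $U\subset Z$, let $y$ be uniform on $U$ and put
\begin{align*}
f(U)=\sum_{r\in\mathcal C}\Ent\bigl(y\mid\mathcal P_r(y)\bigr)=\frac1{|U|}\sum_{y\in U}\sum_{r\in\mathcal C}\log|\mathcal P_r(y)\cap U|.
\end{align*}
We prove that $f(U)\le4\log|U|$ by induction on $|U|$. This is clear when $|U|=1$.

Let $|U|\ge2$, and take a map $\psi$ as in the hypothesis. For $c\in\mathcal C$ let $U_c=\psi^{-1}(c)$ and $p_c=|U_c|/|U|$. By~\eqref{equ:rule}, on each block of $\mathcal P_r$ the map $\psi$ takes at most one value other than $r$. So $\psi(y)$ is determined by $\mathcal P_r(y)$ together with the indicator of the event $\psi(y)=r$. Hence
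\begin{align*}
\Ent\bigl(\psi(y)\mid\mathcal P_r(y)\bigr)\le h(p_r).
\end{align*}
Since $\psi$ is nonconstant, each $U_c$ is a proper subset of $U$. The chain rule, Fact~\ref{FACT:binary} and the induction hypothesis now give
\begin{align*}
f(U)&=\sum_{r\in\mathcal C}\Ent\bigl(\psi(y)\mid\mathcal P_r(y)\bigr)+\sum_{c\colon p_c>0}p_c\,f(U_c)\\
&\le4\Ent(\psi(y))+4\sum_{c\colon p_c>0}p_c\log|U_c|=4\log|U|.
\end{align*}
Taking $U=Z$ proves the lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

When $m\ge2\log n$, there is a two-coloring of $K_n$ with no monochromatic $K_m$. Recoloring the edges of a bipartite $C_4$-free graph with private colors keeps it $m$-admissible, since every $K_4$ retains at least three edges in the two old colors. This gives $\Omega(n^{3/2})$ colors. Corollary~\ref{CORO:main}~(ii) interpolates between fixed $m$ and this polynomial range. We do not know whether it is sharp up to the constant in the exponent, even for split colorings.

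\begin{problem}
Let $m\ge4$ be fixed. Is $\maxR(n;K_m,K_4)=n^{1+o(1)}$? More precisely, is it $n\cdot2^{\Theta(\sqrt{\log n})}$?
\end{problem}

Our colorings contain monochromatic triangles with two vertices in $X$ and one in $Y$, so they give nothing for $m=3$.

\begin{problem}
Is $\maxR(n;K_3,K_4)=O(n\log n)$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AC10} M.~Axenovich and J.~Choi. On colorings avoiding a rainbow cycle and a fixed monochromatic subgraph. \emph{Electron. J. Combin.}, 17:R31, 2010.
\bibitem{AI08} M.~Axenovich and P.~Iverson. Edge-colorings avoiding rainbow and monochromatic subgraphs. \emph{Discrete Math.}, 308:4710--4723, 2008.
\bibitem{AK01} M.~Axenovich and A.~K\"undgen. On a generalized anti-Ramsey problem. \emph{Combinatorica}, 21:335--349, 2001.
\bibitem{Erd47} P.~Erd\H{o}s. Some remarks on the theory of graphs. \emph{Bull. Amer. Math. Soc.}, 53:292--294, 1947.
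\bibitem{ESS75} P.~Erd\H{o}s, M.~Simonovits, and V.~T.~S\'os. Anti-Ramsey theorems. In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 633--643, 1975.
\bibitem{FGP15} J.~Fox, A.~Grinshpun, and J.~Pach. The Erd\H{o}s--Hajnal conjecture for rainbow triangles. \emph{J. Combin. Theory Ser. B}, 111:75--125, 2015.
\bibitem{Gal67} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.
\bibitem{GS04} A.~Gy\'arf\'as and G.~Simonyi. Edge colorings of complete graphs without tricolored triangles. \emph{J. Graph Theory}, 46:211--216, 2004.
\bibitem{HS82} A.~W.~Hales and E.~G.~Straus. Projective colorings. \emph{Pacific J. Math.}, 99:31--43, 1982.
\bibitem{JKK09} V.~Jungi\'c, T.~Kaiser, and D.~Kr\'al'. A note on edge-colourings avoiding rainbow $K_4$ and monochromatic $K_m$. \emph{Electron. J. Combin.}, 16, 2009. arXiv:0902.1608.
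\bibitem{KST92} J.~K\"orner, G.~Simonyi, and Zs.~Tuza. Perfect couples of graphs. \emph{Combinatorica}, 12:179--192, 1992.
\bibitem{LMMSSW25} A.~Lo, K.~Markstr\"om, D.~Mubayi, K.~Staden, M.~Stein, and L.~Weber. Rainbow subgraphs of star-coloured graphs. arXiv:2511.12505, 2025.
\bibitem{ST83} D.~D.~Sleator and R.~E.~Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.}, 26:362--391, 1983.
\bibitem{VV86} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 47:85--93, 1986.
\bibitem{Wen91} R.~Wenger. Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s. \emph{J. Combin. Theory Ser. B}, 52:113--116, 1991.
\end{thebibliography}
\end{document}
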